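\documentclass[aps,prd,twocolumn,amsmath,amssymb,nofootinbib,floatfix]{revtex4-1}

\begin{document}

\title{$\mathsf{SU(5)\times SU(5)}$ string unification with low-energy supersymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the gauge and gravitational couplings can unify at the weakly coupled heterotic scale $\Lambda$ in $\mathsf{SU(5)_L\times SU(5)_R}$ broken directly to the standard model. At Ka\v{c}-Moody level one, with arbitrary intermediate matter from the massless representations, one-loop unification is possible if and only if $\ln(\Lambda/M_S)\leq 90.83-1.94\ln z-90.01/z^2$. Here $M_S$ is the SUSY scale and $z$ is the string coupling. For $z\leq1$ level one is compulsory, the weak triplets of earlier proposals are excluded, and $M_S>2\times10^{17}$~GeV. However, TeV-scale SUSY becomes possible already at $z\simeq1.25$. We also prove that a non-$R$ symmetry which protects the Higgs doublets must protect some other charged pair. We then construct a level-one model in which a $\mathsf{Z_3\times Z_2}$ symmetry leaves exactly the MSSM and one vector-like quark doublet light, with no tuning of mass terms, and suppresses proton decay. At two-loop level it unifies for $z\simeq1.28$, with the superpartners and the new doublet near 2~TeV, up to a factor of a few from heavy thresholds.
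\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The group $G=\mathsf{SU(5)_L\times SU(5)_R}$~\cite{DW,Cho,Moh} is a left-right extension of the Georgi-Glashow theory~\cite{GG}. Color lies diagonally in the two factors and $\mathsf{SU(2)_L}$ lies in only one, so that $\sin^2\theta_W=3/16$ at unification. This value can be reconciled with experiment by intermediate gauge symmetries~\cite{LM,BMT} or by intermediate matter~\cite{EFG}. The group is also attractive for strings, because it can be broken without adjoint fields~\cite{BDS,Barr}.

In the weakly coupled heterotic string the couplings of the standard model (SM) obey~\cite{Gins,Kap}
\begin{equation}
k_i\alpha_i(\Lambda)=\alpha_{\rm st}=\frac{z^2}{4\pi},\qquad \Lambda=z\Lambda_s ,
\label{string}
\end{equation}
with $\Lambda_s=5.27\times10^{17}$~GeV. The index $i=y,w,s$ labels the hypercharge, weak and strong groups, and $k_i$ are their Ka\v{c}-Moody levels. When both factors of $G$ have level one, $k_i=(13/3,1,2)$.

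Several works bear on whether Eq.~(\ref{string}) can hold with these levels. Emmanuel-Costa and Gonz\'alez Felipe~\cite{EG} found a non-supersymmetric solution with three vector-like quark doublets near 700~GeV, a mass now below the LHC limits. They did not build a unified model for it. Barger, Jiang, Langacker and Li~\cite{BJLL} added one such doublet to the minimal supersymmetric standard model (MSSM) with $(k_w,k_s)=(1,2)$. They obtained $z\simeq1.2$, with an intermediate mass and a fitted $k_y=58/15$, which is not the value for $G$.

Studies of $G$ itself have been negative. Reference~\cite{EFG} found no string unification in a model with low-energy supersymmetry (SUSY), and asked whether other representations could help. Franco~\cite{Franco} then found that $M_S\gtrsim1.3\times10^{15}$~GeV is needed. He gave solutions with light weak triplets and color octets, together with a scalar $\eta\sim(3,3)_{-1/3}$ in the non-SUSY case, and concluded that string unification requires a finely tuned particle content. Both papers impose $z\leq1$ and examine selected spectra.

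Here we treat all level-one spectra at once and keep $z$ free. We obtain three results. The first is a necessary and sufficient condition for one-loop unification. For $z\leq1$ it raises the bound of Ref.~\cite{Franco} by two orders of magnitude. It also shows that the bound drops to the TeV scale when the loop parameter $z^2/16\pi^2$ grows from $0.006$ to $0.010$. The second is a selection rule, valid for any representations of $G$, which ties the Higgs doublet mass to the masses of other charged fields. The third is an explicit model in which the symmetry that solves the doublet-triplet problem leaves light just the multiplet that string unification needs.

In Sec.~\ref{sec:f} we set up the unification conditions, and in Sec.~\ref{sec:model} we list the massless representations. The general condition is derived in Sec.~\ref{sec:general}. Section~\ref{sec:Q} contains the selection rule, the model and its two-loop unification. Phenomenology is discussed in Sec.~\ref{sec:pheno}, and we conclude in Sec.~\ref{sec:end}.

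\section{Unification conditions}
\label{sec:f}

We use the framework and the inputs of Ref.~\cite{Franco}. The group $G$ breaks directly to the SM at $\Lambda$, the MSSM superpartners have a common mass $M_S$, and string threshold corrections are neglected. At $M_Z$ we take $\alpha^{-1}=127.916$, $\sin^2\theta_W=0.23129$ and $\alpha_s=0.1181$, that is,
\begin{equation}
\alpha_i^{-1}(M_Z)=(98.330,\ 29.586,\ 8.467).
\label{input}
\end{equation}
We consider $z\leq2$ and $M_Z\leq M_S\leq\Lambda$, and define
\begin{equation}
a=\frac{4\pi}{z^2},\qquad \zeta=\frac{\ln z}{2\pi},\qquad
\tau=\frac{1}{2\pi}\ln\frac{\Lambda}{M_S}.
\end{equation}
Then $0\leq\tau\leq t_0+\zeta$, where $t_0=\ln(\Lambda_s/M_Z)/2\pi=5.7762$. The non-SUSY case is $\tau=0$.

Following Ref.~\cite{Franco}, let $f_i$ be the amount by which new particles must lower $\alpha_i^{-1}(\Lambda)$ for Eq.~(\ref{string}) to hold. The one-loop coefficients in Appendix~\ref{app:beta} give
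\begin{subequations}
\label{f}
\begin{align}
f_y&=58.859-\tfrac{41}{6}\zeta-\tfrac{25}{6}\tau-k_ya,\\
f_w&=47.877+\tfrac{19}{6}\zeta-\tfrac{25}{6}\tau-k_wa,\\
f_s&=48.901+7\zeta-4\tau-k_sa .
\end{align}
\end{subequations}
A set of multiplets $R$ with masses $M_R\leq\Lambda$ leads to unification when
\begin{equation}
f_i=\sum_R\frac{s(R)}{6\pi}\,N_i(R)\ln\frac{\Lambda}{M_R}.
\label{supply}
\end{equation}
Here $s=1$ for a complex scalar and $s=2$ for a Weyl fermion. The $N_i(R)$ are the total Dynkin indices, with $N_y=\mathrm{Tr}\,Y^2$. Thus the vector $f$ must be a non-negative combination of the vectors $N(R)$.

\section{$\mathsf{SU(5)_L\times SU(5)_R}$ representations}
\label{sec:model}

Color acts on the indices $1,2,3$ of both factors, and $\mathsf{SU(2)_L}$ acts on the indices $4,5$ of the first. The hypercharge is
\begin{align}
Y&=\mathrm{diag}(-\tfrac13,-\tfrac13,-\tfrac13,\tfrac12,\tfrac12)&&\text{on }(5,1),\nonumber\\
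Y&=\mathrm{diag}(-\tfrac13,-\tfrac13,-\tfrac13,1,0)&&\text{on }(1,5).
\label{Y}
\end{align}
If the two factors have levels $k_L$ and $k_R$, the traces of the squared generators give
\begin{equation}
k_y=\tfrac53k_L+\tfrac83k_R,\quad k_w=k_L,\quad k_s=k_L+k_R .
\label{levels}
\end{equation}
We name the SM representations
\begin{gather*}
Q\sim(3,2)_{1/6},\quad U\sim(3,1)_{2/3},\quad D\sim(3,1)_{-1/3},\\
H\sim(1,2)_{1/2},\quad E\sim(1,1)_{1},
\end{gather*}
and call a representation together with its conjugate a pair.

We use the following standard facts about heterotic vacua~\cite{Lew,FIQ,Dienes}. At level one the primary fields of $\mathsf{SU(5)}$ are the $1$, $5$, $10$ and their conjugates, with conformal weights $0$, $2/5$ and $3/5$. Descendants have weights larger by positive integers, and a massless state has total gauge weight at most one. The only descendants that can be massless are therefore the currents. In a vacuum with chiral fermions these give only gauge bosons and gauginos.

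Hence, for $k_L=k_R=1$, charged massless matter lies in
\begin{equation}
\begin{gathered}
(5,1),\quad(10,1),\quad(1,5),\quad(1,10),\\
(5,5),\quad(5,10),\quad(10,5),
\end{gathered}
\label{reps}
\end{equation}
where each entry may be conjugated independently. We assume that every state far below $\Lambda$ is a component of a massless multiplet of $G$, and allow any number of copies and any masses.

Equation~(\ref{reps}) contains no weak triplet. Up to conjugation, its weak doublets arise in two ways. One multiplies the $H$ in $(5,1)$ by $(1,1)_0$, $E$, $D$, $U$ or their conjugates. The other multiplies the $Q$ in $(10,1)$ by $(1,1)_0$, $E$, $D$ or their conjugates. The result is Table~\ref{tab:doublets}.

\begin{table}
\caption{\label{tab:doublets}All weak doublets contained in Eq.~(\ref{reps}), up to conjugation. The forms $\mathcal A$, $\mathcal B$ and $\mathcal C$ are defined in Eq.~(\ref{ABC}).}
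\begin{ruledtabular}
\begin{tabular}{lcccccc}
 & $N_y$ & $N_w$ & $N_s$ & $\mathcal A$ & $\mathcal B$ & $\mathcal C$\\ \hline
$(1,2)_{1/2}$ & $1/2$ & $1/2$ & 0 & 4 & 0 & 0\\
$(1,2)_{3/2}$ & $9/2$ & $1/2$ & 0 & 40 & 12 & $-60$\\
$(3,2)_{1/6}$ & $1/6$ & $3/2$ & 1 & 0 & 0 & 12\\
$(3,2)_{-5/6}$ & $25/6$ & $3/2$ & 1 & 36 & 12 & $-48$\\
$(3,2)_{7/6}$ & $49/6$ & $3/2$ & 1 & 72 & 24 & $-108$\\
$(6,2)_{-1/6}$ & $1/3$ & 3 & 5 & 0 & 12 & 0\\
$(8,2)_{1/2}$ & 4 & 4 & 6 & 32 & 24 & $-48$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{$\mathsf{SU(5)\times SU(5)}$ string unification}
\label{sec:general}

\subsection{Ka\v{c}-Moody levels}

For any matter at any level, Eq.~(\ref{supply}) gives $f_y\geq0$. Therefore
\begin{equation}
4\pi k_y\leq z^2\left(58.86-1.088\ln z\right),
\end{equation}
and the right-hand side increases with $z$. Any choice other than $k_L=k_R=1$ has $k_y\geq6$, which requires $z>1.13$.

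It follows that \emph{for $z\leq1$ both levels equal one, and the only weak triplet that can be light is the wino}. The solutions of Ref.~\cite{Franco} have $z=1$ and several light triplets, so they cannot be realized in a perturbative heterotic vacuum. From now on $k_i=(13/3,1,2)$.

\subsection{Allowed values of $f_i$}

For a vector $x=(x_y,x_w,x_s)$ let us define
\begin{align}
\mathcal A(x)&=9x_y-x_w,\nonumber\\
\mathcal B(x)&=3x_y-3x_w+4x_s,\label{ABC}\\
\mathcal C(x)&=15(x_w-x_y)-8x_s .\nonumber
\end{align}
Then \emph{Eq.~(\ref{supply}) has a solution with level-one matter if and only if}
\begin{equation}
f_w\geq0,\quad f_s\geq0,\quad \mathcal A(f)\geq0,\quad \mathcal B(f)\geq0 .
\label{cone}
\end{equation}

The conditions are necessary because every $N(R)$ obeys them. This is immediate for weak singlets, and Table~\ref{tab:doublets} shows it for doublets.

To see that they are sufficient, put $q=\min(f_w/9,f_s/6)$ and write
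\begin{align}
f={}&q\,(1,9,6)+(f_w-9q)(1,1,0)\nonumber\\
&+(f_s-6q)(0,0,1)\nonumber\\
&+(f_y-f_w+8q)(1,0,0).
\end{align}
The first three coefficients are non-negative by the choice of $q$. The last is $\mathcal A(f)/9$ if $q=f_w/9$ and $\mathcal B(f)/3$ if $q=f_s/6$. The four vectors are proportional to $N(R)$ for $Q$, $H$, $(8,1)_0$ and $E$, and the octet is contained in $(5,\overline5)$. Each coefficient can be reached by choosing a number of copies and their mass. No Landau pole appears on the way, since each $\alpha_i^{-1}$ is concave in $\ln\mu$ and positive at both ends.

\subsection{The SUSY scale}

From Eqs.~(\ref{f}) we find
\begin{equation}
\mathcal A(f)=481.86-\tfrac{194}{3}\zeta-\tfrac{100}{3}\tau-38a .
\label{Af}
\end{equation}
Suppose that $\mathcal A(f)\geq0$. Since $\tau\geq0$, this implies $z>0.995$ and $a<12.7$. The other three conditions in Eq.~(\ref{cone}) then hold automatically. Indeed, using $\tau\leq t_0+\zeta$,
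\begin{align}
f_w&>11.1-\zeta>10,\label{fw}\\
f_s-\tfrac1{19}\mathcal A(f)&=23.54+10.40\zeta-2.25\tau>10,\\
\mathcal B(f)-\tfrac{12}{25}\mathcal A(f)&=-2.741+4.622\ln z+\frac{3.016}{z^2}.
\label{Bf}
\end{align}
The last expression is smallest at $z=1.14$, where it is about $0.18$.\footnote{This margin refers to the central values in Eq.~(\ref{input}). Raising $\alpha_s(M_Z)$ by $0.001$ makes $\mathcal B\geq0$ slightly the stronger condition. The bound on $M_S$ then changes by less than 10\%.}

We conclude that \emph{a level-one spectrum with one-loop string unification exists if and only if}
\begin{equation}
\ln\frac{\Lambda}{M_S}\leq 90.83-1.94\ln z-\frac{90.01}{z^2}.
\label{main}
\end{equation}
Table~\ref{tab:MS} shows some values. For $z\leq1$ only the window $0.995<z\leq1$ survives, with $M_S\geq2.3\times10^{17}$~GeV. In Appendix~\ref{app:beta} we show that the two-loop gauge terms raise this to $3\times10^{17}$~GeV for every spectrum. On the other hand, Eq.~(\ref{main}) allows TeV-scale SUSY at $z\simeq1.25$, where $\alpha_{\rm st}$ is still only $0.12$.

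\begin{table}
\caption{\label{tab:MS}The lowest SUSY scale allowed by Eq.~(\ref{main}).}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$z$ & 1.00 & 1.10 & 1.20 & 1.25\\
$M_S$ (GeV) & $2.3\times10^{17}$ & $5\times10^{10}$ & $5\times10^{5}$ & $4\times10^{3}$
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{The role of quark doublets}

The multiplet $Q$ is known to help string unification~\cite{DF,EG,BJLL}. In the present group it is indispensable. It is the only multiplet with $\mathcal C>0$, while
\begin{equation}
\mathcal C(f)=66a+94\zeta+32\tau-555.94 .
\end{equation}
This is positive for all $z\leq1.22$, and up to $z=1.4$ if $M_S\leq10$~TeV. In these ranges every solution contains extra $Q$ multiplets. For $z\leq1$ we have $\mathcal C(f)>273$, so Dirac doublets must satisfy $\sum\ln(\Lambda/M_Q)>107$ at one loop. This explains why three light copies were needed in Ref.~\cite{EG}.

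Quark doublets alone also give the right scale. The combination
\begin{equation}
I=6\alpha_y^{-1}+12\alpha_w^{-1}-19\alpha_s^{-1}
\end{equation}
vanishes at unification and receives no one-loop contribution from $Q$. Its $\beta$-coefficient is 136 in the SM and 135 in the MSSM, and $I(M_Z)=784.1$. Hence
\begin{equation}
\frac{136}{2\pi}\ln\frac{\Lambda}{M_Z}=784.1+\tau .
\label{sumrule}
\end{equation}
Whatever the number and masses of the doublets, and whatever $M_S$, the gauge couplings can then meet only between $4.9\times10^{17}$ and $6.5\times10^{17}$~GeV. The relation $\Lambda=z\Lambda_s$ was not used to obtain this range.

\section{Unification with one vector-like quark doublet}
\label{sec:Q}

\subsection{Doublet-triplet splitting}

A light $Q$ is a split multiplet, and so it may look like one more fine-tuning. We now show that it is connected with the splitting of the Higgs multiplet.

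Consider a SUSY model with finitely many chiral fields in arbitrary representations of $G$, broken to the SM by vacuum expectation values (VEVs). Let $\mathcal S=\mathcal S_0\,g$ be an unbroken non-$R$ symmetry that commutes with the SM group, where $\mathcal S_0$ commutes with $G$ and $g\in G$. Suppose that the light fields are three families, SM singlets, and any number of pairs of types $H,E,D,Q,U$. Suppose also that the down-quark and charged-lepton Yukawa matrices, coupled to one doublet $H_d$, are $\mathcal S$-invariant and nonsingular. Then \emph{the two products over light pairs}
\begin{equation}
\prod(H\overline H)\prod(E\overline E)\quad\text{\emph{and}}\quad
\prod(Q\overline Q)\prod(D\overline D)
\label{rule}
\end{equation}
\emph{acquire the same phase under $\mathcal S$.}

To prove this, we note first that multiplying $\mathcal S$ by an SM gauge transformation does not change these phases. Since $g$ commutes with the SM group, a hypercharge rotation brings it to the form $1\times\mathrm{diag}(\beta,\beta,\beta,\gamma,\gamma')$. We multiply further by
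\begin{equation}
\mathrm{diag}(c,c,c,c,c^{-4})\times\mathrm{diag}(c,c,c,c^{-3},1),
\end{equation}
with $c^4=\gamma/\beta$. By Eq.~(\ref{Y}) this element lies in $\mathsf{SU(2)_L\times U(1)_Y}$. The first four entries of $g$ are now equal within each factor, so $\mathcal S$ commutes with the diagonal $\mathsf{SU(4)}$ acting on the indices $1,\dots,4$.

The electric charge is $\mathrm{diag}(-\frac13,-\frac13,-\frac13,1,0)$ in both factors. Together with the diagonal color generators it spans the Cartan algebra of this $\mathsf{SU(4)}$. The Weyl reflection $1\leftrightarrow4$ takes the weight of a red quark of charge $-1/3$ to the colorless weight of charge $+1$. Let $V_d$ be the space of all chiral fields that have the first weight or its negative, and define $V_e$ in the same way for the second. The reflection maps $V_d$ onto $V_e$ and commutes with $\mathcal S$, so
\begin{equation}
\det\mathcal S|_{V_d}=\det\mathcal S|_{V_e}.
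\end{equation}

Massive fields contribute 1 to each side, because their mass matrix is an invariant nondegenerate pairing of opposite weights. Eaten fields also contribute 1, because they transform like the broken generators, which are paired by the Killing form. If $\omega$ is the phase of $H_d^0$, the nonsingular Yukawa matrices show that the families contribute $\omega^{-3}$ to each side. The remaining factors are the phases of the two products in Eq.~(\ref{rule}), which proves the statement.

Counting arguments of this type go back to Ref.~\cite{GW}. Related no-go theorems for simple groups and diagonal embeddings are given in Refs.~\cite{FRV,HIS}, and discrete symmetries for the diagonal embedding are studied in Refs.~\cite{Witten,DNS}. Equation~(\ref{rule}) is specific to the left-right embedding, and it assumes nothing about anomalies.

In particular, no such symmetry can forbid the $\mu$ term if only the MSSM is light. With a single extra pair, that pair must be $D$, $E$ or $Q$. The first two give $f_w=0$, which contradicts Eq.~(\ref{fw}). \emph{The only one-pair extension that can both protect the Higgs doublets and unify is therefore $Q+\overline Q$, and its mass term has the same charge as the $\mu$ term.}

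\subsection{Model}

A family of $\mathsf{SU(5)_R}$ decomposes under the SM as
\begin{align}
(1,\overline{10}+5)={}&U+\overline U+D+\overline D\nonumber\\
&+E+\overline E+(1,1)_0 .
\label{Rfam}
\end{align}
Its charged states are exactly the weak singlets in $(5+\overline5+10+\overline{10},1)$. It can therefore serve as their missing partner, leaving one $H$ pair and one $Q$ pair. The missing-partner mechanism is due to Ref.~\cite{MP}, and versions with a second color group were given in Ref.~\cite{Yan}.

The model is defined in Table~\ref{tab:fields}. It has three families in each factor, and all its representations appear in Eq.~(\ref{reps}). Every operator allowed by $G\times\mathsf{Z_3\times Z_2}$ may be present.

\begin{table}
\caption{\label{tab:fields}Chiral superfields. The $\mathsf{Z_3}$ charges are additive, and $\mathsf{Z_2}$ is matter parity.}
\begin{ruledtabular}
\begin{tabular}{lccrc}
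Fields & Representations & Copies & $\mathsf{Z_3}$ & $\mathsf{Z_2}$\\ \hline
$\chi,\psi$ & $(10,1),(\overline5,1)$ & 3 & 1 & $-$\\
$h,\bar h$ & $(5,1),(\overline5,1)$ & 1 & 1 & $+$\\
$T,\bar T$ & $(10,1),(\overline{10},1)$ & 1 & 1 & $+$\\
$\sigma$ & $(1,1)$ & 1 & 1 & $+$\\
$\chi^c,\psi^c$ & $(1,\overline{10}),(1,5)$ & 1 & $-1$ & $+$\\
$\chi',\psi'$ & $(1,\overline{10}),(1,5)$ & 2 & 0 & $-$\\
$\Phi,\bar\Phi$ & $(5,\overline5),(\overline5,5)$ & 1 & 0 & $+$\\
$\phi,\bar\phi$ & $(1,5),(1,\overline5)$ & 1 & 0 & $+$
\end{tabular}
\end{ruledtabular}
\end{table}

In Appendix~\ref{app:heavy} we show that there is a SUSY vacuum with
\begin{align}
\langle\Phi\rangle&=\langle\bar\Phi\rangle=v\,\mathrm{diag}(1,1,1,0,0),\nonumber\\
\langle\phi\rangle&=\langle\bar\phi\rangle=(0,0,0,0,v_R),
\label{vev}
\end{align}
in which every component of these four fields is eaten or massive. The first VEV has the form used in Refs.~\cite{BDS,Barr}. The unbroken group is the SM times $\mathsf{Z_3\times Z_2}$.

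The symmetries allow the following terms, where we set $\Lambda=1$ and omit the coefficients:
\begin{align}
W={}&\sigma\bar\phi_\alpha\psi^{c\alpha}+\bar h_i\Phi^i_\alpha\psi^{c\alpha}
+h^i\bar\Phi_i^\alpha\chi^c_{\alpha\beta}\phi^\beta\nonumber\\
&+T^{ij}\bar\Phi_i^\alpha\bar\Phi_j^\beta\chi^c_{\alpha\beta}
+\epsilon^{\alpha\beta\gamma\delta\rho}\,\bar T_{ij}\Phi^i_\alpha\Phi^j_\beta\chi^c_{\gamma\delta}\bar\phi_\rho\nonumber\\
&+\epsilon_{ijklm}\epsilon^{\alpha\beta\gamma\delta\rho}\,T^{ij}\Phi^k_\alpha\Phi^l_\beta\Phi^m_\gamma\chi^c_{\delta\rho}\nonumber\\
&+\epsilon^{ijklm}\epsilon_{\alpha\beta\gamma\delta\rho}\,\bar T_{ij}\bar\Phi_k^\alpha\bar\Phi_l^\beta\bar\Phi_m^\gamma\psi^{c\delta}\phi^\rho .
\label{W}
\end{align}
Latin indices belong to $\mathsf{SU(5)_L}$ and Greek indices to $\mathsf{SU(5)_R}$. With the VEVs inserted, the seven terms give, in order, the masses
\begin{gather}
\sigma\psi^{c5},\quad \bar h_1\psi^{c1},\quad h^1\chi^c_{15},\quad T^{12}\chi^c_{12},\nonumber\\
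\bar T_{12}\chi^c_{34},\quad T^{45}\chi^c_{45},\quad \bar T_{45}\psi^{c4},
\end{gather}
and their color partners. Each of the seven multiplets in Eq.~(\ref{Rfam}) is paired exactly once. The two remaining $\mathsf{SU(5)_R}$ families become heavy through $\chi'\chi'\bar\phi$, $\chi'\psi'\phi$ and $(\psi'\bar\phi)^2$.

A field of $\mathsf{Z_3}$ charge 1 can only pair with a field of charge $-1$. No field of charge $-1$ is a weak doublet, and none is odd under $\mathsf{Z_2}$. Thus \emph{for generic coefficients, and to all orders in the VEVs, the massless spectrum is the MSSM plus one pair $Q+\overline Q$}.

The Yukawa couplings come from $\chi\chi h$ and $\chi\psi\bar h$. The allowed operator $\bar h_i\chi^{ij}(\Phi\bar\Phi)^k_j\psi_k$ contributes only to the down quarks, which removes the relation $m_d=m_e$. We assume that $\mathsf{Z_3}$ is broken by a small supersymmetric spurion, which generates
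\begin{equation}
\mu\,h\bar h+M_Q\,T\bar T,\qquad M_Q\sim\mu .
\label{mu}
\end{equation}
As in the MSSM, electroweak symmetry breaking asks for $\mu$ of the order of $M_S$.

The mixed $\mathsf{Z_3}$ anomalies of the two gauge factors are $20$ and $-4$, in units where a $5$ of charge 1 counts as 1. They agree modulo 3, as Green-Schwarz cancellation requires at equal levels. Above the breaking scale the one-loop coefficients are $b_L=0$ and $b_R=-3$, so the theory stays perturbative up to $\Lambda$.

\subsection{Low-energy SUSY unification}

Let us take $M_S=M_Q=M$ and $v=v_R=\kappa\Lambda$, and set each heavy mass equal to its leading power of $\kappa$ times $\Lambda$. At one loop the heavy states then lower $\alpha_i^{-1}(\Lambda)$ by (see Appendix~\ref{app:heavy})
\begin{equation}
\delta_i=(2,-2,6)\,\frac{\ln(1/\kappa)}{2\pi}.
\label{delta}
\end{equation}
The three conditions in Eq.~(\ref{string}) now fix $M$, $z$ and $\kappa$.

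As in Ref.~\cite{Franco}, we run the light fields with the two-loop gauge terms. Over an interval of length $t=\ln(\mu_2/\mu_1)/2\pi$ the integrated equations are
\begin{equation}
\alpha_i^{-1}(\mu_2)=\alpha_i^{-1}(\mu_1)-b_it-\frac{t}{4\pi}\sum_jb_{ij}\bar\alpha_j ,
\label{two}
\end{equation}
where $\bar\alpha_j$ is the mean of $\alpha_j$ over the interval. To two-loop accuracy we may compute this mean with $\alpha_j^{-1}$ linear in $\ln\mu$, which gives
\begin{equation}
\bar\alpha_j=\frac{\ln[\alpha_j(\mu_2)/\alpha_j(\mu_1)]}{\alpha_j^{-1}(\mu_1)-\alpha_j^{-1}(\mu_2)} .
\label{mean}
\end{equation}
No numerical integration is then needed.\footnote{As a check, we apply Eqs.~(\ref{two}) and (\ref{mean}) to the three-doublet solution of Ref.~\cite{EG}, with the inputs printed there: $\alpha^{-1}=128.91$, $\sin^2\theta_W=0.2312$, $\alpha_s=0.119$ and $M=710$~GeV. All three $\alpha_i^{-1}/k_i$ equal $12.8$ at $5.2\times10^{17}$~GeV, in agreement with that numerical solution.} At $M$ we pass to the $\overline{DR}$ scheme by subtracting $(0,2,3)/12\pi$ from $\alpha_i^{-1}$~\cite{AKT}.

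The equations are solved by
\begin{equation}
\begin{gathered}
M\simeq2.2\ \text{TeV},\qquad z\simeq1.28,\qquad \kappa\simeq0.56,\\
\Lambda\simeq6.8\times10^{17}\ \text{GeV},\qquad \alpha_{\rm st}^{-1}\simeq7.64 .
\end{gathered}
\label{solution}
\end{equation}
Table~\ref{tab:run} verifies this term by term. Nothing in the construction required $M$ to lie near the weak scale, or $v$ to lie just below $\Lambda$. Both follow from the measured couplings.

\begin{table}
\caption{\label{tab:run}The solution in Eq.~(\ref{solution}). From $M_Z$ to $M$ we have $t=0.5100$ and $\bar\alpha_j=(0.01036,0.03294,0.09813)$. From $M$ to $\Lambda$ we have $t=5.3058$ and $\bar\alpha_j=(0.01702,0.06042,0.07214)$. The two lengths add up to $t_0+\zeta$ for $z=1.2825$, where $4\pi/z^2=7.64$.}
\begin{ruledtabular}
\begin{tabular}{lrrr}
 & $y$ & $w$ & $s$\\ \hline
$\alpha_i^{-1}(M_Z)$ & 98.330 & 29.586 & 8.467\\
One loop & $-3.485$ & 1.615 & 3.570\\
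Two loops & $-0.069$ & $-0.056$ & 0.097\\
Scheme & 0 & $-0.053$ & $-0.080$\\ \hline
$\alpha_i^{-1}(M)$ & 94.776 & 31.092 & 12.054\\
One loop & $-60.133$ & $-21.223$ & 5.306\\
Two loops & $-1.362$ & $-2.416$ & $-1.527$\\
$-\delta_i$ & $-0.186$ & 0.186 & $-0.557$\\ \hline
$\alpha_i^{-1}(\Lambda)$ & 33.095 & 7.639 & 15.276\\
$\alpha_i^{-1}(\Lambda)/k_i$ & 7.64 & 7.64 & 7.64
\end{tabular}
\end{ruledtabular}
\end{table}

Let us estimate the uncertainty. The scale $M$ is fixed by the vanishing of $13\alpha_w^{-1}-3\alpha_y^{-1}$ at $\Lambda$. The superpartners add $125/3$ to the $\beta$-coefficient of this combination, and the $Q$ pair adds $114/3$. At leading order the quantity determined is therefore
\begin{equation}
M=M_S^{125/239}M_Q^{114/239},
\label{geo}
\end{equation}
and a further threshold correction $\delta'_i$ shifts it by
\begin{equation}
\Delta\ln M\simeq\frac{6\pi}{239}\left(13\delta'_w-3\delta'_y\right).
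\end{equation}

If Eq.~(\ref{delta}) is dropped altogether, the electroweak conditions give $M\simeq2.7$~TeV, and the strong coupling misses Eq.~(\ref{string}) by only 4\%. A top Yukawa coupling $y_t\leq1$ lowers $M$ by less than 15\%. Halving any single heavy mass changes $M$ by less than a factor of two. The unknown order-one coefficients thus make $M$ uncertain by a factor of a few.

\subsection{Proton decay}

All light chiral fields have $\mathsf{Z_3}$ charge 1. The only cubic terms among them that violate baryon number are $u^cd^cd^c$ and $\overline Q\,\overline Q\,d^c$, and both are odd under $\mathsf{Z_2}$. The $\mathsf{Z_3}$ forbids every quartic superpotential term, including $qqq\ell$ and $u^cu^cd^ce^c$. It also forbids every K\"ahler term with two chiral fields and one antichiral field. Dimension-five proton decay therefore needs the spurion of Eq.~(\ref{mu}), and its amplitude carries at least one extra factor $\mu/\Lambda\sim10^{-14}$.

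The heavy gauge bosons have masses near $4\times10^{17}$~GeV. Their amplitude scales as $\alpha_{\rm st}/M_X^2$, so the lifetime is about $10^5$ times that of an $\mathsf{SU(5)}$ theory with $M_X=10^{16}$~GeV and $\alpha=1/25$. The light scalar $\eta$, which endangered the proton in Ref.~\cite{Franco}, is absent.

\section{Phenomenological implications and discussion}
\label{sec:pheno}

The new doublet has even matter parity. The allowed term $T\psi\psi$ contains $Q\ell d^c$, so its scalars are leptoquarks of charges $2/3$ and $-1/3$ that decay to a lepton and a down-type quark. These couplings must be small enough to respect flavor bounds. The fermionic partners are $R$-odd, and the lightest superpartner is stable. Pair-production searches exclude a scalar leptoquark decaying to a quark and an electron or muon below about $1.7$--$1.8$~TeV~\cite{ATLAS}, which is close to Eq.~(\ref{solution}). By Eq.~(\ref{geo}), the doublet and the superpartners cannot both be much heavier.

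The light families come from $\mathsf{SU(5)_L}$ alone. The model has no universal seesaw and no left-right parity, and its two gauge couplings are equal because the levels are equal. Dirac neutrino masses can be added with odd singlets of $\mathsf{Z_3}$ charge 1.

Our results have three limitations. First, Eq.~(\ref{solution}) lies outside the range $z\leq1$ adopted in Refs.~\cite{EFG,Franco}. By Eq.~(\ref{main}) this is unavoidable for low-energy SUSY. The four-dimensional theory is perturbative there, and similar values of $z$ were used in Ref.~\cite{BJLL}. Second, we impose necessary conditions from the current algebra, but we do not construct a string vacuum or compute its threshold corrections. Third, Eq.~(\ref{main}) does not cover enlarged gauge groups far below $\Lambda$, or light fractionally charged states.

\section{Summary and Conclusions}
\label{sec:end}

For direct breaking at level one, the question of $\mathsf{SU(5)\times SU(5)}$ string unification is decided at one loop by the single inequality in Eq.~(\ref{main}). For $z\leq1$, SUSY must be broken within a factor of about two of the string scale, light triplet matter is impossible, and extra quark doublets are required.

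For $z\simeq1.3$ there is a solution with low-energy SUSY whose particle content needs no tuning. A non-$R$ symmetry cannot protect the Higgs doublets alone, and the only one-pair completion that unifies is a vector-like quark doublet. One $\mathsf{SU(5)_R}$ family acting as a missing partner produces exactly this spectrum, and the same symmetry protects the proton. String unification then places the doublet and the superpartners at a few TeV.

\appendix

\section{Beta coefficients at one and two loops}
\label{app:beta}

We use the standard coefficients~\cite{Jones}, in the order $y,w,s$. For the SM, $b_i=(41/6,-19/6,-7)$ and
\begin{equation}
b_{ij}=\begin{pmatrix}\frac{199}{18}&\frac92&\frac{44}3\\[2pt]
\frac32&\frac{35}6&12\\[2pt]\frac{11}6&\frac92&-26\end{pmatrix}.
\end{equation}
For the MSSM, $b_i=(11,1,-3)$ and
\begin{equation}
b_{ij}=\begin{pmatrix}\frac{199}{9}&9&\frac{88}3\\[2pt]
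3&25&24\\[2pt]\frac{11}3&9&14\end{pmatrix}.
\end{equation}

An extra multiplet with quadratic Casimirs $C_j$ adds
\begin{equation}
\Delta b_i=p_1N_i,\quad
\Delta b_{ij}=N_i\left[p_2C_j+p_3C_i^{\rm adj}\delta_{ij}\right],
\label{general}
\end{equation}
where $C_y=Y^2$ and $C_i^{\rm adj}=(0,2,3)$. The triple $(p_1,p_2,p_3)$ is $(\frac13,4,\frac23)$ for a complex scalar, $(\frac23,2,\frac{10}3)$ for a Weyl fermion and $(1,4,2)$ for a chiral superfield. The MSSM with one $Q$ pair thus has $b_i=(34/3,4,-1)$ and
\begin{equation}
b_{ij}=\begin{pmatrix}\frac{598}{27}&10&\frac{280}9\\[2pt]
\frac{10}3&46&40\\[2pt]\frac{35}9&15&\frac{110}3\end{pmatrix}.
\end{equation}
In the SUSY range the top Yukawa coupling adds $(26/3,6,4)\,t\,\overline{y_t^2}/16\pi^2$ to the right-hand side of Eq.~(\ref{two}), where the bar again denotes the mean.

We now bound the two-loop gauge terms for $z\leq1$. Every level-one multiplet has $9N_y\geq N_w$, so Eq.~(\ref{general}) gives
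\begin{equation}
9\Delta b_{yj}-\Delta b_{wj}\geq-10\,\Delta b_w\,\delta_{jw}.
\end{equation}
The row $9b_{yj}-b_{wj}$ is $(98,104/3,120)$ in the SM and $(196,56,240)$ in the MSSM. Hence, at every scale,
\begin{equation}
\sum_j(9b_{yj}-b_{wj})\alpha_j\geq120\alpha_s-10b_w\alpha_w ,
\end{equation}
where $b_w$ is the total one-loop coefficient.

To this order we may integrate with one-loop couplings. The strong coupling is at least its SM value, and $\int b_w\alpha_w\,d\ln\mu=2\pi\ln[\alpha_w(\Lambda)/\alpha_w(M_Z)]$. The two-loop hypercharge terms are positive, so $f_y\geq0$ still holds and gives $z>0.96$. The two-loop terms therefore use up a part of $\mathcal A(f)$ that is at least
\begin{equation}
\frac1{4\pi}\left[\frac{120}{7}\ln\frac{48.8}{8.467}-10\ln\frac{29.586}{4\pi}\right]>1.7 .
\end{equation}
For $z\leq1$, Eq.~(\ref{Af}) gives $\mathcal A(f)\leq4.34-100\tau/3$. It follows that $\tau<0.08$ and $M_S>3\times10^{17}$~GeV.

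\section{Symmetry breaking and heavy thresholds}
\label{app:heavy}

Let $X=\bar\Phi\Phi$, a matrix with $\mathsf{SU(5)_R}$ indices, and consider
\begin{align}
\Lambda W_0={}&-\frac{\lambda_1}{2}\mathrm{Tr}(X-v^2)^2
-\frac{\lambda_2}{2}(\bar\phi\phi-v_R^2)^2\nonumber\\
&+\lambda_3\,\bar\phi X\phi .
\end{align}
Up to a constant, this is a sum of two mass terms and three quartic terms with independent coefficients. The VEVs in Eq.~(\ref{vev}) obey $\Phi(X-v^2)=0$, $\Phi\phi=0$, $\bar\phi\phi=v_R^2$ and the conjugate relations, so all $F$ terms vanish. The $D$ terms vanish because barred and unbarred VEVs are equal.

Write the fluctuations in $3+2$ blocks,
\begin{equation}
\Phi=\begin{pmatrix}v+A&B\\C&K\end{pmatrix},\qquad
\bar\Phi=\begin{pmatrix}v+\bar A&\bar C\\\bar B&\bar K\end{pmatrix}.
\end{equation}
The quadratic part of $\Lambda W_0$ is
\begin{align}
&-\tfrac12\lambda_1v^2\,\mathrm{Tr}(A+\bar A)^2
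-\tfrac12\lambda_2v_R^2(\delta\phi^5+\delta\bar\phi_5)^2\nonumber\\
&+\lambda_1v^2\,\mathrm{Tr}\bar KK+\lambda_3v_R^2\,\bar K^5K_5\nonumber\\
&+\lambda_3\sum_{m=1}^3(v\bar\phi_m+v_R\bar B^5_m)(v\phi^m+v_RB^m_5).
\end{align}
For generic $\lambda_i$ it gives mass to an octet, two singlets, two $H$ pairs and one $D$ pair. These are 24 of the 60 components. The other 36 match the $48-12$ broken generators and are eaten. The vacuum is thus nondegenerate up to gauge transformations. By the implicit function theorem, applied to the SM-singlet directions, it persists with the same unbroken group under small changes of the superpotential.

\begin{table}
\caption{\label{tab:heavy}Heavy states with SM charges.}
\begin{ruledtabular}
\begin{tabular}{lcc}
States & Mass$/\Lambda$ & $\Delta b_i$\\ \hline
Vector multiplets & $\kappa$ & $(-130/3,-6,-14)$\\
Both families $\chi',\psi'$ & $\kappa$ & $(32/3,0,4)$\\
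Uneaten states of $W_0$ & $\kappa^2$ & $(8/3,2,4)$\\
$D$ pairs of Eq.~(\ref{W}) & $\kappa,\ \kappa^2$ & $(2/3,0,1)$ each\\
$U$ pairs of Eq.~(\ref{W}) & $\kappa^2,\ \kappa^3$ & $(8/3,0,1)$ each\\
$E$ pairs of Eq.~(\ref{W}) & $\kappa^3,\ \kappa^4$ & $(2,0,0)$ each
\end{tabular}
\end{ruledtabular}
\end{table}

The heavy spectrum is listed in Table~\ref{tab:heavy}. A massive vector multiplet, including its eaten fields, has $\Delta b_i=-2N_i$. The broken generators have $N_i=5k_i-(0,2,3)=(65/3,3,7)$. Adding the rows of the table, each weighted by its power of $\kappa$, gives
\begin{align}
&(-\tfrac{130}3,-6,-14)+(\tfrac{32}3,0,4)\nonumber\\
&\qquad+(\tfrac{16}3,4,8)+(\tfrac{88}3,0,8)=(2,-2,6),
\end{align}
which is Eq.~(\ref{delta}).

\end{document}
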